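\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\fp{\mathfrak p}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\epsilon}
\def\ot{\otimes}

\newcommand\qed{{\hspace*{\fill} $\Box$}\medskip}
\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{The ideal of the tangential variety of a Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal generators of the ideal of the tangential variety
of every Grassmannian in its Pl\"ucker embedding. They have degree at most
four. Apart from quadrics, they are all induced by two classical invariants,
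the Pfaffian of a two-form and the quartic discriminant of a three-form in
six variables. In particular, we confirm the list of generators expected by
Landsberg and Weyman for $G(4,8)$.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

\subsection{Tangential varieties}

Let $X\subset\PP V$ be a smooth complex projective variety and $\tau(X)$ its
{\it tangential variety}, the union of its embedded tangent spaces. When $X$
is the closed orbit of a semi-simple group, its ideal is generated by
explicit quadrics. The problem of finding generators for the ideal of
$\tau(X)$ was taken up by Landsberg and Weyman \cite{lw}. For Segre products
they made a conjecture, which was proved set-theoretically by Oeding
\cite{oed} and ideal-theoretically by Oeding and Raicu \cite{or}. The latter
showed that equations of degree at most four suffice for all Segre--Veronese
varieties.

Less is known for the Grassmannians $G(k,n)\subset\PP(\Lambda^k\CC^n)$. For
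$k=2$ the ideal is generated by the Pfaffians of order six. Landsberg and
Weyman described the coordinate ring of the tangential variety in general,
and found generators of the ideal for $k=3$ (\cite{lw}, Theorem 7.1). For
$G(4,8)$ they exhibited four modules of generators and expected that there
are no others (\cite{lw}, Theorem 7.2). Manivel and Micha{\l}ek \cite{mm}
later identified the local equations with relations among minors. To our
knowledge, generators of the ideal had not been determined in any case with
$4\le k\le n-4$.

\subsection{The Pfaffian and the discriminant}

Some equations come from invariants of small Grassmannians. The tangential
variety of $G(2,6)\simeq G(4,6)$ is the Pfaffian cubic. That of $G(3,6)$ is a
quartic hypersurface, whose equation is invariant under $SL_6$ and
generalizes the discriminant of a binary cubic, see \cite{don} and \cite{lm},
\S 5. Finally, for $j\ge 4$ even, the quadratic form $z\wedge z$ vanishes on
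$\tau(G(j,2j))$. We collect these invariants in a chart, whose last column is
explained in \S 1.3.

\begin{center}\begin{tabular}{|c|c|c|c|}\hline
degree & space & invariant & signature $\mu$\\ \hline
2 & $\Lambda^j\CC^{2j}$, $j\ge 4$ even & $z\wedge z$ & $(j,-j)$\\
3 & $\Lambda^2\CC^6$ & Pfaffian & $(4,-2,-2)$\\
3 & $\Lambda^4\CC^6$ & Pfaffian & $(2,2,-4)$\\
4 & $\Lambda^3\CC^6$ & discriminant & $(3,3,-3,-3)$\\ \hline
\end{tabular}\end{center}

For $q\le k$ and $p\le n-k$, contracting with $k-q$ covectors and projecting
gives linear maps $\Lambda^k\CC^n\to\Lambda^q\CC^{p+q}$. They preserve
decomposable tensors, so they pull back equations of tangential varieties to
equations of tangential varieties. Our main result is the following
(Theorem \ref{main}):

\smallskip

{\em For all $k$ and $n$, the homogeneous ideal of $\tau(G(k,n))$ is
generated by the pull-backs of the invariants in the chart. Each invariant
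that fits contributes exactly one irreducible module of minimal generators.}

\smallskip

The proof compares three consecutive degrees. By skew Howe duality, a minimal
generator of degree $d$ is detected by a vector $T$ in a representation of
$GL_d$. The structure of the coordinate ring (\S 2) restricts the
Gelfand--Tsetlin patterns that can occur in $T$, and the quadrics of the
ideal impose a cubic relation on the action of a subgroup $GL_2$ (\S 3).
Since the Gelfand--Tsetlin coefficients are positive, these two conditions
can be compared without computing any coefficient. This leaves no room for
generators of degree five or more (\S 4), and gives the list in lower degrees
(\S 5).

\subsection{Notation}

$E$ is a complex vector space of dimension $n$, $V=\Lambda^kE$ with $0<k<n$,
and $\tau\subset V$ is the cone over the tangential variety of
$G(k,n)\subset\PP V$. We let $I\subset{\rm Sym}\,V^*$ denote its ideal and
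$A={\rm Sym}\,V^*/I$ its coordinate ring.

For a partition $\nu$, we write $|\nu|$ for its number of cells, $\ell(\nu)$
for its number of rows and $\nu^t$ for its transpose. Adding a cell in row
$i$ gives $\nu+\e_i$, and removing the last cell of the last row gives
$\nu^\flat$. We write $\a\succ\nu$ if $\a_1\ge\nu_1\ge\a_2\ge\nu_2\ge\cdots$.
We set
$$\cA_d=\{\nu \mid 2\ell(\nu)\le|\nu|\le d\}.$$

A {\it signature} of length $d$ is a non-increasing sequence $\mu$ of $d$
integers. It is the highest weight of an irreducible $GL_d$-module $W_\mu$.
We write
$$\mu=[\a,\b]=(\a_1,\a_2,\dots,0,\dots,0,\dots,-\b_2,-\b_1),$$
where $\a,\b$ are partitions with $\ell(\a)+\ell(\b)\le d$, and we abbreviate
$[\nu,\nu]$ to $[\nu]$. The length will be clear from the context.

If $\mu$ has sum zero, $V_\mu$ denotes the Schur module of $E$ whose diagram
has columns of lengths $k+\mu_1,\dots,k+\mu_d$. It is nonzero exactly when
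$-k\le\mu_i\le n-k$ for all $i$. Signatures and partitions giving the zero
module are tacitly omitted.

\section{The coordinate ring}

\subsection{Covariants}

Write $E=E_0\oplus E_1$ with $\dim E_0=k$, and let $x$ span $\Lambda^kE_0$.
Let $L=GL(E_0)\times GL(E_1)$ and $\fp={\rm Hom}(E_0,E_1)$, an abelian
subalgebra of $\mathfrak{gl}(E)$. The space $V$ is graded by the subspaces
$\Lambda^{k-j}E_0\ot\Lambda^jE_1$. For $a\in\fp$, the vector $a^jx/j!$ has
degree $j$, and its coordinates are, up to sign, the minors of size $j$ of
$a$. The affine tangent space at $x$ is
$$\hat T=\{sx+ax \mid s\in\CC,\ a\in\fp\}.$$

By the Cauchy formula, $\CC[\fp]$ is the direct sum of the $L$-modules
$M_\nu=S_{\nu^t}E_0\ot S_{\nu^t}E_1^*$. We use two results of De Concini,
Eisenbud and Procesi \cite{dep}:
\begin{itemize}
\item[(D1)] The products of minors of sizes $\s_1\ge\s_2\ge\cdots$ span the
sum of the $M_\nu$ such that $|\nu|=|\s|$ and $\nu$ dominates $\s$.
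\item[(D2)] The product $\fp^*\cdot M_\eta$ is the sum of the $M_\nu$ such
that $\nu$ is obtained from $\eta$ by adding one cell.
\end{itemize}

The decomposition of $A$ is due to Landsberg and Weyman \cite{lw}. We derive
it in the form we need, using the cumulant coordinates of \cite{sz, mm}.

\begin{prop}\label{ring}
We have $A_d=\bigoplus_{\nu\in\cA_d}A_{d,\nu}$, where
$A_{d,\nu}\simeq V_{[\nu]}^*$. Restriction to $\hat T$ identifies the
$\fp$-invariants of $A_{d,\nu}$ with $s^{d-|\nu|}M_\nu$.
\end{prop}

\proof For $[\a,\b]$ of length $d$, the $\fp$-invariants of $V_{[\a,\b]}^*$
form the $L$-module $(\det E_0)^{-d}\ot S_{\b^t}E_0\ot S_{\a^t}E_1^*$. Since
$\exp(\fp)\hat T$ is dense in $\tau$, restriction embeds the $\fp$-invariants
of $A_d$ into
$$\CC[\hat T]_d=\bigoplus_{|\nu|\le d}s^{d-|\nu|}M_\nu .$$
So $A_d$ is multiplicity free, its components are of the form $V_{[\nu]}^*$
with $|\nu|\le d$, and we must decide which $\nu$ occur.

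Write $z\in V$ as $z_0x+z_1x+\cdots$, with $z_0\in\CC$ and $z_1\in\fp$. For
$z_0\ne0$, decompose
$$\kappa(z)=z_0^{-1}\exp(-z_1/z_0)\,z=x+\kappa_2(z)+\kappa_3(z)+\cdots$$
according to the grading. The map $z_0^j\kappa_j$ is $\fp$-invariant and
polynomial of degree $j$. On $\hat T$ it equals $(-1)^j(1-j)\,a^jx/j!$.

A $\fp$-invariant $P\in A_d$ satisfies $P(z)=z_0^dP(\kappa(z))$, so $P(x+ax)$
is a polynomial in the minors of $a$ of size at least two. By (D1), it only
involves the $M_\nu$ with $2\ell(\nu)\le|\nu|$.

Conversely, let $\nu\in\cA_d$ and $q=\lfloor|\nu|/2\rfloor$. As $\nu$ has at
most $q$ rows, it dominates $(2^q)$ if $|\nu|$ is even and $(3,2^{q-1})$ if
$|\nu|$ is odd. By (D1), every element of $s^{d-|\nu|}M_\nu$ is then the
restriction of a polynomial in $z_0$ and the coordinates of $z_0^2\kappa_2$
and $z_0^3\kappa_3$. \qed

\subsection{Multiplication by linear forms}

\begin{prop}\label{mult}
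Let $\nu\in\cA_d$ and $\eta\in\cA_{d-1}$. Then
$A_{d,\nu}\subset A_1\cdot A_{d-1,\eta}$ in each of the following cases:
\begin{enumerate}
\item $\nu=\eta$;
\item $|\nu|=d$, and $\nu$ is obtained from $\eta$ by adding one cell;
\item $d=2\ell$, $\nu=(2^\ell)$ and $\eta=(2^{\ell-1})$.
\end{enumerate}
\end{prop}

\proof In the first case, multiply a $\fp$-invariant of $A_{d-1,\eta}$ by
$z_0$.

By Pieri's rule, $V^*\ot A_{d-1,\eta}$ contains $V_{[\nu]}^*$ if and only if
$\nu\succ\eta$. In the third case $\eta$ is the only element of $\cA_{d-1}$
with this property, and the claim follows from $A_d=A_1\cdot A_{d-1}$.

In the second case, let $h\neq 0$ be a $\fp$-invariant in the copy of
$V_{[\nu]}^*$ inside $V^*\ot A_{d-1,\eta}$. The center of $L$ defines
gradings $V^*=\CC z_0\oplus\fp^*\oplus\cdots$ and
$A_{d-1,\eta}=R_0\oplus R_1\oplus\cdots$, where $R_0$ is the space of
$\fp$-invariants. Since $|\nu|=|\eta|+1$,
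$$h=z_0\ot g+h',\qquad g\in R_1,\quad h'\in\fp^*\ot R_0 .$$
If $h'$ were zero, $g$ would be $\fp$-invariant, hence zero. So $h'\ne 0$.
Now restrict to the hyperplane $s=0$ of $\hat T$. Then $z_0$ vanishes, and
$R_0$ is identified with $M_\eta$ because $|\eta|=d-1$. The tensor $h'$ lies
in the unique copy of $M_\nu$ in $\fp^*\ot M_\eta$, on which multiplication
is injective by (D2). Thus the image of $h$ in $A_d$ is not zero. \qed

\section{Prolongations}

\subsection{Howe duality}

Let $\cT_d=I_d^\perp=A_d^*\subset S^dV\subset V^{\ot d}$, the span of the
tensors $z^{\ot d}$ with $z\in\tau$. The annihilator of $V^*\cdot I_{d-1}$ is
the {\it prolongation} $S^dV\cap(\cT_{d-1}\ot V)$. So the space
$I_d/V^*I_{d-1}$ of minimal generators of degree $d$ is dual to the quotient
of the prolongation by $\cT_d$.

Skew Howe duality (\cite{howe}, \S 4.1) is the decomposition of
$GL(E)\times GL_d$-modules
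$$\cF_d:=\Lambda^{kd}(E\ot\CC^d)\ot(\det\CC^d)^{-k}
=\bigoplus_\mu V_\mu\ot W_\mu ,$$
where $\mu$ runs over the signatures of length $d$ and sum zero. The
invariants of the diagonal torus of $GL_d$ in $\cF_d$ form $V^{\ot d}$.
Permutation matrices act there by permuting the factors, since the twist by
the determinant cancels the sign $(-1)^{k^2}$ of a transposition. Hence, if
$N\subset GL_d$ is the group of monomial matrices,
$$S^dV=\bigoplus_\mu V_\mu\ot W_\mu^N,\qquad
\cT_d=\bigoplus_{\nu\in\cA_d}V_{[\nu]}\ot t_{d,\nu},$$
for some nonzero vectors $t_{d,\nu}\in W_{[\nu]}^N$, by Proposition
\ref{ring}.

The restriction of $W_\mu$ to $GL_{d-1}$ is the sum of the $W_\xi$ such that
$\mu_i\ge\xi_i\ge\mu_{i+1}$ for all $i$, each occurring once. For
$\mu=[\a,\b]$ and $\xi=[\g,\theta]$, this means that $\a\succ\g$ and
$\b\succ\theta$. So $t_{d-1,\nu}$ may be viewed as a vector of $W_\mu$ when
$\a\succ\nu$ and $\b\succ\nu$. Let $P_\mu$ be the space of $N$-invariant
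vectors of $W_\mu$ of the form
$$T=\sum_{\nu\in\cA_{d-1}}a_\nu\, t_{d-1,\nu}.$$
We call $\Sigma=\{\nu\mid a_\nu\ne0\}$ the {\it support} of $T$.

\begin{prop}\label{count}
The multiplicity of $V_\mu^*$ among the minimal generators of degree $d$ is
$\dim P_\mu-1$ if $\mu=[\rho]$ with $\rho\in\cA_d$, and $\dim P_\mu$
otherwise.
\end{prop}

\proof The subspace of $\cF_d$ on which the last diagonal entry acts
trivially is $\cF_{d-1}\ot V$. Thus $\cT_{d-1}\ot V$ is spanned by the images
of the $t_{d-1,\nu}$ under all $GL_{d-1}$-equivariant maps
$W_{[\nu]}\to\cF_d$. The prolongation is therefore
$\bigoplus_\mu V_\mu\ot P_\mu$. \qed

\subsection{Gelfand--Tsetlin boxes}

From now on $d\ge3$, $\mu=[\a,\b]$ has length $d$, $|\a|=|\b|$, and $T$ is a
nonzero vector of $P_\mu$ with support $\Sigma$.

For $\eta\in\cA_{d-2}$, let $B(\eta)$ be the set of signatures $\xi$ of
length $d-1$ which interlace both $\mu$ and the signature $[\eta]$ of length
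$d-2$. It is a {\it box}, that is, a product of intervals of integers. An
interval is called a {\it side} if it has more than one element. In terms of
partitions, $B(\eta)$ consists of the $[\g,\theta]$ such that
$$\a\succ\g\succ\eta,\qquad \b\succ\theta\succ\eta,\qquad
\ell(\g)+\ell(\theta)\le d-1 .$$
We only consider boxes that contain a point $[\nu]$. If $2\ell(\eta)\le d-3$,
the condition on lengths is automatic, and the intervals are
\begin{equation}\label{sides}
\begin{array}{c}
\max(\a_{i+1},\eta_i)\le\g_i\le\min(\a_i,\eta_{i-1}),\\[1mm]
\max(\b_{i+1},\eta_i)\le\theta_i\le\min(\b_i,\eta_{i-1}),
\end{array}
\end{equation}
with $\eta_0=\infty$. If $d-2=2\ell$, where $\ell=\ell(\eta)$, the intervals
are those of (\ref{sides}) for $i\le\ell$, together with the {\it middle
interval}
$$-\min(\b_{\ell+1},\eta_\ell)\le\xi_{\ell+1}\le\min(\a_{\ell+1},\eta_\ell).$$
The {\it weight} of $\xi=[\g,\theta]$ is $\sum\xi_i=|\g|-|\theta|$. The {\it
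distance} between $\xi$ and $\xi'$ is $\sum|\xi_i-\xi'_i|$, the total number
of cells to be added or removed to pass from one pair of partitions to the
other.

The space ${\rm Hom}_{GL_{d-2}}(W_{[\eta]},W_\mu)$ is a module over the group
$GL_2$ of the last two coordinates. Let $e$ and $f$ be its raising and
lowering operators. We need only the following consequence of the formulas
of Gelfand and Tsetlin in the orthonormal basis (\cite{gt}, see also
\cite{mol}, \S 2):

\smallskip

{\em The decomposition of $W_\mu$ under $GL_{d-1}$ gives this module a basis
$v_\xi$, $\xi\in B(\eta)$, such that $ev_\xi$ (resp. $fv_\xi$) is a
combination with strictly positive coefficients of all the $v_{\xi'}$, where
$\xi'\in B(\eta)$ is obtained by increasing (resp. decreasing) one entry of
$\xi$ by one.}

\smallskip

Since $\cT_{d-1}\subset\cT_{d-2}\ot V$, we can write
$t_{d-1,\nu}=\sum_\eta c_{\nu\eta}\,t_{d-2,\eta}$. This inclusion is dual to
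multiplication, so $c_{\nu\eta}\ne0$ in the three cases of Proposition
\ref{mult}, applied in degree $d-1$. We obtain
$$T=\sum_{\eta\in\cA_{d-2}}t_{d-2,\eta}\ot u(\eta),\qquad
u(\eta)=\sum_{\nu\in\Sigma,\ \nu\succ\eta}a_\nu c_{\nu\eta}\,v_{[\nu]} .$$
The {\it support} of $u(\eta)$ is the set of points of $B(\eta)$ at which its
coefficient is not zero. All these points have weight zero.

\begin{lemm}
Each vector $u=u(\eta)$ satisfies
\begin{equation}\label{cubic}
e^3u=f^3u=0,\qquad fe^2u=4eu,\qquad ef^2u=4fu .
\end{equation}
\end{lemm}

\proof The prolongation lies in $\cT_2\ot V^{\ot(d-2)}$ and consists of
symmetric tensors, so it also lies in $V^{\ot(d-2)}\ot\cT_2$. Since
$\cA_2=\{\emptyset,(2)\}$, the vector $u$ is a sum of vectors of weight zero
in $GL_2$-modules of dimensions one and five. The relations hold for such
vectors. \qed

\subsection{Consequences of positivity}

The information we have about $u(\eta)$ is unchanged if we exchange $\a$ with
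$\b$ and $e$ with $f$. We use this symmetry freely.

\begin{lemm}\label{one}
Suppose that the support of $u(\eta)$ is a single point $p$. Then either
$B(\eta)=\{p\}$, or $p$ is the center of $B(\eta)$ and the box has exactly one
side, of length four, or exactly two sides, of length two. In the latter
cases $p$ is at distance two from every corner.
\end{lemm}

\proof Let $t$ and $b$ be the top and bottom corners. The weights of an
$\mathfrak{sl}_2$-module are symmetric, so $p$ is at the same distance $m$
from both. By positivity $e^mu\ne0$, so $m\le2$. If $m=1$, then $e^2u=0$ and
$eu\neq0$, contrary to (\ref{cubic}).

If $m=2$, then $e^2u$ is a nonzero multiple of $v_t$, so $eu$ is a nonzero
multiple of $fv_t$. Comparing supports, we get $p_i<t_i$ for every side $i$.
In the same way $p_i>b_i$ for every side. The claim follows from
$\sum(t_i-p_i)=\sum(p_i-b_i)=2$. \qed

\begin{lemm}\label{three}
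Let $q\in B(\eta)$ have weight $\pm1$, and be at distance at least three from
the support of $u(\eta)$. Then the support cannot have exactly one point at
distance three from $q$. If it has exactly two, the ratio of their
coefficients is a negative real number.
\end{lemm}

\proof Suppose that $q$ has weight $1$. The coefficient of $v_q$ in $eu$ is
zero, hence so is its coefficient in $fe^2u$. For $p$ of weight zero, the
coefficient of $v_q$ in $fe^2v_p$ vanishes if the distance from $p$ to $q$
exceeds three. It is positive if the distance is three, because two steps up
followed by one step down lead from $p$ to $q$ inside the box. \qed

\begin{lemm}\label{two}
Suppose that $|\a|=d$, and let $\eta\in\cA_{d-2}$ satisfy $|\eta|=d-2$,
$\a\succ\eta$ and $\b\succ\eta$. Suppose that $\Sigma$ contains a partition
$\nu\supset\eta$ of size $d-1$. Then $\Sigma$ contains every partition
$\theta$ of size $d-1$ such that
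$$\eta\subset\theta\subset\b,\qquad \ell(\a)+\ell(\theta)\le d-1 .$$
The same holds with $\a$ and $\b$ exchanged.
\end{lemm}

\proof We have $\ell(\a)\le\ell(\eta)+1\le d/2$ and $\ell(\nu)\le(d-1)/2$. So
$\theta=\nu$ satisfies the two conditions, and $[\a,\eta]$ lies in $B(\eta)$.
It is the only point of weight two. Thus $e^2u=\lambda v_{[\a,\eta]}$ for
some scalar $\lambda$, and
$$4eu=\lambda fv_{[\a,\eta]} .$$
Compare the coefficients of $v_{[\a,\theta]}$. On the right we find a
positive multiple of $\lambda$. On the left we find a positive multiple of
$a_\theta c_{\theta\eta}$ if $\theta\in\Sigma$, and zero otherwise. Taking
$\theta=\nu$ shows that $\lambda\ne0$, and the lemma follows. \qed

\section{Degrees five and higher}

For $\rho\in\cA_d$ define
$$\rho^-=\left\{\begin{array}{ll}
\rho & \mbox{if } |\rho|<d,\\
(2^{\ell-1}) & \mbox{if } d=2\ell \mbox{ and } \rho=(2^\ell),\\
\rho^\flat & \mbox{otherwise.}\end{array}\right.$$

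\begin{prop}\label{high}
Let $d\ge5$, and let $T\in P_\mu$ be nonzero. Then $\mu=[\rho]$ for some
$\rho\in\cA_d$, and $\rho^-$ belongs to the support of $T$.
\end{prop}

It follows that the linear form $T\mapsto a_{\rho^-}$ is injective on
$P_{[\rho]}$. So Proposition \ref{count} gives:

\begin{coro}\label{four}
The ideal $I$ is generated in degree at most four.
\end{coro}

We divide the proof of the proposition according to the elements of $\Sigma$
that are maximal for inclusion. One partition of $d-1$ needs separate
treatment:
$$\s=(2^\ell)\ \mbox{ if } d=2\ell+1,\qquad
\s=(3,2^{\ell-1})\ \mbox{ if } d=2\ell+2 .$$
Note that if $\mu=[\rho]$ and $|\rho|=d$, then $\rho\in\cA_d$ automatically,
since $\mu$ has length $d$.

\subsection{A maximal element of size at most $d-2$}

This case is settled by the next lemma, which holds for all $d\ge3$.

\begin{lemm}\label{smallmax}
Let $\nu$ be a maximal element of $\Sigma$, with $|\nu|\le d-2$. Then either
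$\a=\b=\nu$, or $d=2\ell+2$, $\nu=(2^\ell)$ and $\a=\b=(2^{\ell+1})$.
\end{lemm}

\proof Take $\eta=\nu$ and let $\ell=\ell(\nu)$. By maximality and Proposition
\ref{mult}, the support of $u(\eta)$ is the point $[\nu]$. The intervals
(\ref{sides}) are $\nu_i\le\g_i\le\a_i$ and $\nu_i\le\theta_i\le\b_i$, and
$[\nu]$ is at an end of each of them. By Lemma \ref{one}, none is a side. So
either the box is a point and $\a=\b=\nu$, or $d=2\ell+2$ and the middle
interval is $[-2,2]$. In the second case $\a=\b=(\nu,2)$, and
$|\nu|\le2\ell$ forces $\nu=(2^\ell)$. \qed

\subsection{An element of size $d-1$ other than $\s$}

Suppose that $\nu\in\Sigma$, $|\nu|=d-1$ and $\nu\ne\s$. Let $r=\ell(\nu)$ and
$\eta=\nu^\flat$. Then $2\ell(\eta)\le d-3$. Indeed, if $\nu_r=1$ this follows
from $2r\le d-1$, and if $\nu_r\ge2$ it follows from $\nu\ne\s$. So
$\eta\in\cA_{d-2}$, and $B(\eta)$ has no middle interval. The support of
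$u=u(\eta)$ contains $[\nu]$, by Proposition \ref{mult}. Its other points are
of the form $[\eta]$ or $[\eta+\e_i]$.

\smallskip

Suppose first that $\a_{r+1}=\nu_r$. Then $\g_r\ge\nu_r$ on the whole box, so
the support of $u$ is the single point $[\nu]$. This point is within distance
one of the corner where $\g$ and $\theta$ are smallest. By Lemma \ref{one},
the box is a point. The upper bounds in (\ref{sides}) now give
$\a_i=\b_i=\nu_i$ for $i\le r$, and $\eta_r=0$. Hence $\a=\b=(\nu,1)$, and the
proposition holds with $\rho^\flat=\nu$. The case $\b_{r+1}=\nu_r$ is
symmetric.

\smallskip

Otherwise $\a\succ\eta$ and $\b\succ\eta$, and the box consists of all the
$[\g,\theta]$ with $\eta\subset\g\subset\a$ and $\eta\subset\theta\subset\b$.
Let $m=|\a|-|\eta|$.

If $m=1$, then $\a=\b=\nu$ and we are done.

If $m=2$, Lemma \ref{two} shows that $\eta+\e_i\in\Sigma$ for every row $i$
that meets $\a/\eta$ or $\b/\eta$. Elements of $\Sigma$ are contained in both
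$\a$ and $\b$, so these two skew shapes occupy the same rows. As each has two
cells, $\a=\b=\rho$. The last row of $\rho$ is row $r$ or row $r+1$, and so
it meets $\rho/\eta$. Thus $\rho^\flat\in\Sigma$.

We now rule out $m\ge3$. Let $u_i$ be the coefficient of $u$ at
$[\eta+\e_i]$, taken to be zero if this is not a point of the box. Thus
$u_r\ne0$. Choose rows $i_1=r$, $i_2$, $i_3$, not necessarily distinct, with
$\eta+\e_{i_1}+\e_{i_2}+\e_{i_3}\subset\b$. Choose $\g$ between $\eta$ and
$\a$ such that $\g/\eta$ has three cells and meets each of these rows for
which $u_i\ne0$. For $a\ne b$, the point
$$q=[\g,\ \eta+\e_{i_a}+\e_{i_b}]$$
has weight one. The points of the support at distance three from $q$ are the
$[\eta+\e_i]$ with $i\in\{i_a,i_b\}$ and $u_i\ne0$, and all the others are
further away. So by Lemma \ref{three}, if $u_{i_a}\ne0$, then $i_b\ne i_a$
and $u_{i_b}/u_{i_a}<0$. Starting from $i_1$, we find that the three ratios
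$$u_{i_2}/u_{i_1},\qquad u_{i_3}/u_{i_2},\qquad u_{i_1}/u_{i_3}$$
are negative. But their product is $1$, a contradiction.

\subsection{The partition $\s$}

In the remaining case, $\s\in\Sigma$ and every element of $\Sigma$ is
contained in $\s$. Here we use $d\ge5$, that is, $\ell\ge2$.

\medskip\noindent {\bf Odd degree}. Let $d=2\ell+1$, $\s=(2^\ell)$ and
$\eta=(2^{\ell-1})$. The support of $u(\eta)$ contains $[\s]$, by the third
case of Proposition \ref{mult}. Since $(2^{\ell-1},1)\notin\cA_{d-1}$, its only
other possible point is $[\eta]$.

Suppose that $\a_{\ell+1}>0$. Then $[\eta]\notin B(\eta)$. Moreover
$\b_{\ell+1}=0$, because $\mu$ has length $d$. So $0\le\theta_\ell\le2$ is a
side, and $[\s]$ lies at its end, contrary to Lemma \ref{one}. Hence
$\a_{\ell+1}=0$, and by symmetry $\b_{\ell+1}=0$. It follows that
$\a=\b=(c,2^{\ell-1})$ for some $c\ge2$. If $c\ge3$, the box contains the
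point
$$[(3,2^{\ell-1}),\ (3,2^{\ell-2},1)],$$
of weight one, at distance three from $[\s]$ and five from $[\eta]$. This
contradicts Lemma \ref{three}. So $\a=\b=\s$.

\medskip\noindent {\bf Even degree}. Let $d=2\ell+2$, $\s=(3,2^{\ell-1})$ and
$\eta=\s^\flat=(3,2^{\ell-2},1)$. Again the support of $u(\eta)$ consists of
$[\s]$ and possibly $[\eta]$. Now there is a middle interval, contained in
$[-1,1]$.

Suppose that $\a_{\ell+1}=2$. Then $[\eta]\notin B(\eta)$ and the middle
interval is a side. By Lemma \ref{one} there is a second side, centered at
$[\s]$. By (\ref{sides}) this can only be $1\le\theta_\ell\le3$, which
requires $\ell=2$, $\b_2=3$ and $\b_3\le1$. In this situation consider
$\eta'=(2,2)$ instead of $\eta$. Since $\b_2=3$, the support of $u(\eta')$ is
the single point $[\s]$. But the middle interval of $B(\eta')$ is
$[-\b_3,2]$, which is not centered at zero. This contradicts Lemma \ref{one}.

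So $\a_{\ell+1}\le1$, and by symmetry $\b_{\ell+1}\le1$. Thus $\a\succ\eta$
and $\b\succ\eta$. Let $j=|\a|-|\s|$.

If $j\ge2$, let $\g\subset\a$ be obtained by adding two cells to $\s$. Let
$\theta\subset\b$ be obtained by adding one cell to $\s$, outside row
$\ell+1$. Then $[\g,\theta]\in B(\eta)$ is at distance three from $[\s]$ and
five from $[\eta]$, contrary to Lemma \ref{three}.

If $j=1$, either $\a=\b=(\s,1)$, or $\ell(\a)+\ell(\b)\le d-1$. In the second
case, Lemma \ref{two} shows that $\s$ is the only partition of size $d-1$
between $\eta$ and $\b$, and likewise between $\eta$ and $\a$. So
$\a=\b=\s+\e_\ell$. In both cases $\mu=[\rho]$ with $\rho^\flat=\s$.

If $j=0$, then $\a=\b=\s$. This completes the proof of Proposition
\ref{high}. \qed

\section{The generators}

\begin{theo}\label{main}
The ideal of the tangential variety of $G(k,n)$ is minimally generated by one
copy of each of the modules $V_\mu^*$, where $\mu$ is one of
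$$(j,-j)\ \mbox{ with } j\ge4 \mbox{ even},\qquad (4,-2,-2),\qquad (2,2,-4),
\qquad (3,3,-3,-3),$$
and the entries of $\mu$ lie between $-k$ and $n-k$. Each of these modules is
spanned by pull-backs of the corresponding invariant of \S 1.2.
\end{theo}

By Corollary \ref{four} we only need to examine the degrees $d\le4$. There are
no linear equations. The module $S^2V$ is the sum of the $V_{(j,-j)}$ with
$j$ even, and $\cA_2=\{\emptyset,(2)\}$, which gives the quadrics.

\subsection{The discriminant}

Call $\mu$ {\it small} if its entries lie between $-3$ and $3$.

\begin{lemm}\label{small}
For $d\le4$, the only small $\mu$ such that $V_\mu^*$ occurs in $I_d$ is
$(3,3,-3,-3)$. It occurs once, and consists of minimal generators.
\end{lemm}

\proof The multiplicity of $V_\mu^*$ in $I_d$ is $\dim W_\mu^N-1$ if
$\mu=[\rho]$ with $\rho\in\cA_d$, and $\dim W_\mu^N$ otherwise. This does not
depend on $k$ and $n$, provided that $V_\mu\ne0$. For small $\mu$ we may
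therefore take $k=3$ and $n=6$. Then $I$ is generated by a single
$SL_6$-invariant quartic (\cite{lm}, \S 5), which spans $V_{(3,3,-3,-3)}^*$.

For any $k$ and $n$, a signature that interlaces a small one is small. Since
$I_3$ has no small component, neither does $V^*\ot I_3$, by Pieri's rule.
\qed

\subsection{Cubics}

Let $d=3$, and suppose that $\mu$ is not small and that $T\in P_\mu$ is
nonzero. By Lemma \ref{smallmax}, $(2)\in\Sigma$. Take $\eta=\emptyset$. The
box is
$$\a_2\le\g_1\le\a_1,\qquad \b_2\le\theta_1\le\b_1,$$
and $\a_2\b_2=0$. The support of $u(\eta)$ consists of $[(2)]$ and possibly
$[\emptyset]$.

If $\a_2=\b_2=0$, then $\a_1=\b_1\ge4$, and the point $[(4),(3)]$ contradicts
Lemma \ref{three}. If $\b_2>0$, the support is a single point, and Lemma
\ref{one} gives $\a=(4)$ and $\b=(2,2)$. By symmetry, $\mu$ is $(4,-2,-2)$ or
$(2,2,-4)$.

For the first of these, $W_\mu=S^6\CC^3\ot(\det\CC^3)^{-2}$, and $W_\mu^N$ is
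the line spanned by the square of the product of the three basis vectors. So
$V_\mu^*$ occurs once in $I_3$. The only signature of sum zero that
interlaces $\mu$ is $(2,-2)$, which does not occur in $I_2$. So this module
consists of minimal generators. The second case is dual to the first.

\subsection{Quartics}

Let $d=4$, and suppose that $\mu$ is not small and that $T\in P_\mu$ is
nonzero. By symmetry we may assume $\a_1\ge4$. We have
$\cA_3=\{\emptyset,(2),(3)\}$, so $(3)\in\Sigma$ by Lemma \ref{smallmax}.
Take $\eta=(2)$. The support of $u(\eta)$ consists of $[(3)]$ and possibly
$[(2)]$.

If $\a_2=3$ or $\b_2=3$, the support is a single point, and the middle
interval has an end at distance two from it. By Lemma \ref{one} there is no
other side. This is absurd, since $\g_1$ takes the values $3$ and $4$.

So $\a\succ\eta$ and $\b\succ\eta$. If $|\b|\ge5$, choose $\theta$ of size
five between $(3)$ and $\b$. Then the point $[(4),\theta]$ contradicts Lemma
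\ref{three}. Hence $|\b|=4$ and $\a=(4)$. As $(2,1)\notin\cA_3$, Lemma
\ref{two} excludes $\b=(3,1)$. Thus $\mu=[(4)]$, and $a_{(3)}\ne0$ for every
nonzero $T\in P_\mu$. So $\dim P_\mu\le1$, and $\mu$ contributes no
generator. With Lemma \ref{small}, this establishes the list of Theorem
\ref{main}.

\subsection{Identification of the equations}

Let $\Phi$ be one of the invariants of \S 1.2, a form of degree $d$ on
$\Lambda^q\CC^{p+q}$, and suppose $q\le k$ and $p\le n-k$. Choose a basis of
$E$, and evaluate $\Phi$ on the Pl\"ucker coordinates
$$z_{\{1,\dots,k-q\}\cup J},\qquad
J\subset\{k-q+1,\dots,k+p\},\quad |J|=q .$$
The result is a pull-back of $\Phi$, so it lies in $I_d$. The span of these
coordinates is stable under a Borel subgroup of $GL(E)$. That subgroup acts on
it, up to a character, through $GL_{p+q}$. Our polynomial is thus a highest
weight vector, and it generates the dual of the Schur module with $k-q$ rows
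of length $d$ and $p+q$ rows of length $dq/(p+q)$. This is $V_\mu^*$, for the
signature $\mu$ given in the chart. Since that module occurs only once in
$I_d$, Theorem \ref{main} is proved. \qed

In particular, quartics are needed whenever $3\le k\le n-3$. For $k=3$ we
recover Theorem 7.1 of \cite{lw}, and for $G(4,8)$ we obtain the statement
expected there:

\begin{coro}
The ideal of $\tau(G(4,8))$ is minimally generated by $S_{1^8}E^*$ in degree
two, $S_{3^2,1^6}E^*$ and $S_{2^6}E^*$ in degree three, and $S_{4,2^6}E^*$ in
degree four.
\end{coro}

\noindent{\bf Problem}. {\em Are the ideals of the tangential varieties of the
spinor varieties and of the Lagrangian Grassmannians also generated in degree
at most four?}

\end{document}
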